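\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{The Exact Cost of Near-Optimal Paths\\ in Dynamic Programming over Random Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2007, Aldous, Bordenave, and Lelarge conjectured that dynamic programming over random data has scaling exponent $2$: the cheapest way to change a fraction $\delta$ of the optimal solution costs order $\delta^2$ per step. They proved this, up to constant factors, for one two-state problem, and left open their prototype, the Kauffman--Levin NK model.

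We prove the conjecture for finite trellises whose branch costs are affine functions of independent data. Under mild regularity assumptions, the cost is $(1+o(1))\delta^2/(2A)$ with $0<A<\infty$, unless the optimum is not essentially unique or does not depend on the data. For independent branch costs, and thus for the NK model with every $K$, we obtain $A$ in closed form. It comes from a recurrent equation for the distances between the survivors of the Viterbi algorithm, driven by the Markov chain of normalized metrics. The conjectured law of the lengths of the changes follows as well.

We also evaluate $A$ explicitly for two families of problems, and show that the exponent $2$ can fail when the densities are unbounded.
\end{abstract}

\section{Introduction}
In 2003, Aldous and Percus \cite{AP} proposed to classify optimization problems over random data by their near-optimal solutions. Let $\eps(\delta)$ be the least excess cost per item, in the limit of large instances, of a solution that differs from the optimum in a fraction $\delta$ of its items. If $\eps(\delta)$ has order $\delta^\alpha$ for small $\delta$, then $\alpha$ is called the scaling exponent. They predicted $\alpha=3$ for matchings and traveling salesman tours, and $\alpha=2$ for spanning trees. The latter prediction was confirmed by Aldous, Bordenave, and Lelarge \cite{ABLtree}.

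In 2007, the same three authors \cite{ABL} conjectured that $\alpha=2$ holds widely for dynamic programming. Their prototype was the NK model of Kauffman and Levin \cite{KL}. Let $f_l$ be the density at zero of the cost of the cheapest detour of length $l$ from the optimal path at a given place. Assuming that $A=\sum_l l^2f_l$ is finite, they argued heuristically that $\eps(\delta)\sim\delta^2/(2A)$, and that the detours actually used have length $l$ with probability proportional to $lf_l$. What they proved is $\eps(\delta)\asymp\delta^2$ for one subset selection problem, by an argument tied to its combinatorics. Other rigorous work on the NK model concerns the optimal value and the local optima \cite{ES,DL}, or the regime in which $K$ grows linearly with $N$ \cite{CT}. We know of no other progress on the conjecture.

Our approach comes from coding theory. Burnashev and Cohn \cite{BC} and Best et al.\ \cite{Best} analyzed the Viterbi decoder through the Markov chain of its normalized metrics. Bocharova, Hug, Johannesson, and Kudryashov \cite{BHJK} observed that the information weights of the survivors, when resolved according to the state of this chain, obey a linear recurrence. We apply their idea to \emph{pairs} of survivors, and track the number of branches in which the two differ. This number is the length of the detour that becomes available when a decision of the algorithm is nearly a tie.

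Several other ingredients are known. A Lagrange multiplier and a decomposition into blocks were used in \cite{ABL}. Stretches of data that make the algorithm forget its past appear in \cite{Mairesse} and, under the name of barriers, in \cite{LK}. Our bound on the gap between the two best paths is a version of the isolation lemma \cite{MVV,BV}. The margin of a decision is the reliability used in soft-output decoding \cite{HH}.

The fully connected trellis with Gumbel costs serves as a running example, since its metrics have an explicit law \cite{BD}.

Section~\ref{sec:form} reduces the problem to the gain of a penalized path in a single block. Section~\ref{sec:gain} shows that this gain is quadratic, which proves the conjecture (Theorem~\ref{th:general}). The recurrent equation for the distances between survivors is set up in Section~\ref{sec:surv}. Its solution in Section~\ref{sec:solve} gives the constant and the law of the detours (Theorem~\ref{th:closed}). Section~\ref{sec:ex} treats the NK model, the problem studied in \cite{ABL}, decoding on the Gaussian channel, and a counterexample.

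Note that $A$ depends on how the distance between solutions is measured. Unless we say otherwise, we count branches, as \cite{ABL} does for the NK model.

\section{Problem Formulation via Penalized Paths}\label{sec:form}
A trellis section is a finite directed graph, with loops and parallel branches allowed. Its states form the set $\cS$ and its branches the set $\cE$, where $|\cE|\ge2$. The branch $e$ leads from $e^-$ to $e^+$. We assume that, for some $r$, every state can be reached from every state in exactly $r$ steps.

The data are i.i.d.\ vectors $\xi_1,\xi_2,\ldots$ in $\mathbb R^k$. The $k$ coordinates are independent and integrable, and each has a bounded density with left and right limits at every point. At time $t$ the branch $e$ costs
\begin{equation}
c_t(e)=a(e)+\langle b(e),\xi_t\rangle,\qquad a(e)\in\mathbb Z,\quad b(e)\in\mathbb R^k .
\end{equation}
A path $y=(y_1,\ldots,y_n)$ with arbitrary end states costs $H(y)=\sum_t c_t(y_t)$. Let $x$ be a cheapest path, with ties resolved by any fixed rule, and let $d(x,y)$ count the times $t$ with $x_t\ne y_t$. We call $H(y)-H(x)$ the \emph{excess} of $y$, and we study
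\begin{equation}\label{eq:eps}
\eps_n(\delta)=\frac1n\min\{H(y)-H(x): d(x,y)\ge\delta n\},
\end{equation}
where $\min\emptyset=\infty$. The letter $C$ denotes positive constants, which may change from line to line.

Two situations have to be distinguished from the typical one. The problem is \emph{degenerate} if $\eps_n(\delta)\to0$ almost surely for some $\delta>0$. An example is a spin chain without external field, where reversing all spins costs nothing. The problem is \emph{frozen} if $d(x,z)/n\to0$ almost surely for some fixed periodic path $z$.

A \emph{barrier} consists of a length $h$, a time $t_0\le h$, a branch $e^*$, a margin $\eta>0$, and an open box $\cB\subset(\mathbb R^k)^h$ whose probability lies in $(0,1)$. We require the following for all data in $\cB$: for every path of length $h$ that does not use $e^*$ at time $t_0$, there is a path with the same end states that does, and that is cheaper by at least $\eta$.

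We first show that \emph{a problem without a barrier is degenerate}. Given the data of $n$ steps, call a time \emph{forced} if all paths that are optimal for their own end states use the same branch at that time. Suppose that a time is forced at some point in the support of the data. There are only finitely many paths, so a small box around this point is a barrier. Without a barrier, therefore, almost surely no time is forced, for any $n$.

Fix two end states and consider the branches, at all times, that lie on optimal paths between them. Any path between these states that is made of such branches is optimal. Give such a branch capacity $2$ if it is the only one at its time, and capacity $1$ otherwise. Removing a branch of capacity $1$ does not separate the end states, so there is an integer flow of value $2$. It splits into two optimal paths which differ at every time that offers a choice.

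Collect these paths for all pairs of end states. Since no time is forced, at each time at least one of them differs from $x$. Hence one of them has distance at least $n/(2|\cS|^2)$ from $x$. We can give $x$ any end states by altering its first $r$ and last $r$ branches. So the excess of that path is at most twice the sum of $\max_e|c_t(e)|$ over those $2r$ times. This is $o(n)$ almost surely, and the problem is degenerate.

Now fix a barrier and divide time into \emph{frames} of $h$ steps. A frame is \emph{marked} if its data lie in $\cB$, and its time $t_0$ is then called a \emph{cut}. A \emph{block} consists of the steps after one cut, up to and including the next cut. Because $\cB$ is a box, the blocks are i.i.d. If $m$ is the length of a block, then $m/h$ is geometric. Given $m$, the data from different frames are independent, and within each frame their law is at most $C$ times the unconditional law.

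A \emph{block path} starts in the end state of $e^*$ and has $e^*$ as its last branch. The path $x$ uses $e^*$ at every cut, so in each block it is a cheapest block path. If the cheapest block path fails to be unique with positive probability, then $x$ can be changed for free in a positive proportion of the blocks, and the problem is degenerate. From now on we assume that it is almost surely unique.

Let $D(y)$ be the excess of a block path $y$. Penalizing each branch of $x$ by $\theta\ge0$ leads to the gains
\begin{equation}
G_n(\theta)=\max_y\,[\theta d(x,y)-H(y)+H(x)],\qquad
G(\theta)=\max_y\,[\theta d(x,y)-D(y)],
\end{equation}
where the first maximum is over paths of length $n$ and the second over the paths of one block. Clearly $0\le G(\theta)\le\theta m$.

Let $\theta\le\theta_0=\eta/(2h)$. A maximizer in $G_n(\theta)$ uses $e^*$ at every cut, since otherwise rerouting it inside one frame would gain at least $\eta-\theta h>0$. Thus $G_n(\theta)$ is the sum of the gains of the blocks and of two end pieces, whose lengths are $o(n)$. By the strong law of large numbers,
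\begin{equation}\label{eq:g}
\lim_{n\to\infty}\frac{G_n(\theta)}n=g(\theta):=\frac{\E G(\theta)}{\E m}\qquad\text{almost surely.}
\end{equation}
In particular,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\eps_n(\delta)\ge\theta\delta-g(\theta),\qquad 0\le\theta\le\theta_0 .
\end{equation}

This bound is attained. The one-sided derivatives of the convex function $G$ are the least and the greatest distance of a maximizer from $x$. By dominated convergence their means, divided by $\E m$, are the one-sided derivatives of $g$. Uniqueness gives $g'(0+)=0$. So for $0<\delta<g'(\theta_0-)$ there is a $\theta\in(0,\theta_0)$ with $g'(\theta-)\le\delta\le g'(\theta+)$.

Use the farthest maximizer in a suitable proportion of the blocks, the nearest one in the others, and $x$ in the end pieces. The resulting path has distance $\delta n+o(n)$ and excess $(\theta\delta-g(\theta))n+o(n)$. Doing this for values slightly above $\delta$, and using that the maximum below is continuous in $\delta$, we obtain
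\begin{equation}\label{eq:legendre}
\eps(\delta):=\lim_{n\to\infty}\eps_n(\delta)=\max_{0\le\theta\le\theta_0}[\theta\delta-g(\theta)],\qquad 0<\delta<g'(\theta_0-),
\end{equation}
almost surely. It remains to determine $g$ near zero.

\section{Computing the Gain for Small Penalties}\label{sec:gain}
Let $\gamma$ be the least excess of a block path other than $x$. We claim that
\begin{equation}\label{eq:gap}
\Pr(\gamma\le u\mid m)\le Cmu,\qquad u>0 .
\end{equation}
We may assume $u<1$. Let $y\neq x$ and $D(y)\le u$. If $b(y_t)=b(x_t)$ for all $t$, then $D(y)$ is an integer, hence zero, which contradicts uniqueness. So $b_j(y_t)\ne b_j(x_t)$ for some time $t$ and some coordinate $j$.

Let $s$ be the $j$th coordinate of $\xi_t$. The cheapest block path that uses $e$ at time $t$ costs $K_e+b_j(e)s$, where $K_e$ does not depend on $s$. For $e=x_t$ and $e=y_t$ these two affine functions have different slopes, and their values differ by at most $u$. Thus $s$ lies in one of at most $|\cE|^2$ intervals of length at most $Cu$, which are determined by the other data. Given $m$, this has probability at most $Cu$. Summing over $t$ and $j$ proves \eqref{eq:gap}.

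Since $G(\theta)\le\theta m$, and $G(\theta)=0$ unless $\gamma\le\theta m$, it follows that
\begin{equation}\label{eq:dom}
\E[G(\theta)\mid m]\le Cm^3\theta^2 .
\end{equation}

Next we show that $\theta^{-2}\E[G(\theta)\mid m]$ converges as $\theta\downarrow0$ for each fixed $m$. Up to a constant factor, the conditional density of the data is the product of the coordinate densities, restricted to a finite union of boxes. Fix a block path $x^\circ$ such that the open polyhedron $\Omega$ on which it is the unique optimum is nonempty. These polyhedra together have probability one.

On $\Omega$, each $D(y)$ with $y\ne x^\circ$ is a positive affine function of the data. The constant functions are at least $1$, and play no role once $\theta m<1$. Divide the remaining paths into classes $\cY$ of proportional functions. Within a class we can write $D(y)=\kappa_yD_{\cY}$ with $\kappa_y>0$. On $\Omega$, the gain $G(\theta)$ is then the largest of zero and the quantities
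\begin{equation}
\theta\,\chi_{\cY}(D_{\cY}/\theta),\qquad\text{where}\quad
\chi_{\cY}(v)=\max_{y\in\cY}\,\bigl(d(x^\circ,y)-\kappa_yv\bigr)^+ .
\end{equation}

Consider two different classes. If the linear parts of their functions are independent, the two functions have a bounded joint density. Otherwise their zero sets are distinct parallel hyperplanes. In both cases, the probability that both classes give a positive quantity is $O(\theta^2)$. We may therefore replace the maximum over classes by the sum, at the price of an error $O(\theta^3)$ in the mean.

Let $\nu_{\cY}$ be the density of $D_{\cY}$ on the event $\Omega$, given $m$. To compute it, choose a coordinate on which $D_{\cY}$ depends and integrate over all the others. The integrand is at most a constant times the product of the other densities. As a function of the chosen coordinate it has one-sided limits everywhere, because the coordinate density has them, and because a line meets $\Omega$ and each box in an interval. By dominated convergence, $\nu_{\cY}$ is bounded and $\nu_{\cY}(0+)$ exists. The class thus contributes
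\begin{equation}
\theta^2\int_0^\infty\chi_{\cY}(v)\,\nu_{\cY}(\theta v)\,dv
=\theta^2\,\nu_{\cY}(0+)\int_0^\infty\chi_{\cY}(v)\,dv+o(\theta^2).
\end{equation}

There are finitely many pairs $(x^\circ,\cY)$, so the limit exists for each $m$. By \eqref{eq:dom} we may average over $m$, and we conclude that
\begin{equation}\label{eq:quad}
g(\theta)=\tfrac12A\theta^2+o(\theta^2)\qquad\text{for some }A\in[0,\infty).
\end{equation}
By \eqref{eq:lower}, the problem is not degenerate.

Suppose that $A>0$. Then $g'(\theta_0-)>0$, and \eqref{eq:legendre} applies to all small $\delta$. Since $g$ is convex and positive on $(0,\theta_0]$, the maximizing $\theta$ tends to zero with $\delta$. Hence \eqref{eq:quad} gives $\eps(\delta)\sim\delta^2/(2A)$. If $A=0$, we take $\theta$ to be a large multiple of $\delta$ in \eqref{eq:lower}, and find that $\delta^{-2}\liminf_n\eps_n(\delta)\to\infty$.

To decide which case occurs, we use the following criterion.
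\begin{itemize}
\item[(P)] Let $\cO$ be an open convex set of data for $j+2$ consecutive frames. Suppose that the first and last frames are marked on $\cO$, and that the density is bounded away from zero near every point of $\cO$. If the optimal path between the first and last cuts is not almost everywhere the same on $\cO$, then $A>0$.
\end{itemize}
Indeed, the polyhedron on which some path $x^\circ$ is the unique optimum then meets $\cO$, but its closure does not contain $\cO$. So a relatively open piece of one of its facets lies in $\cO$. On this facet some $y\ne x^\circ$ has zero excess. For small $\theta$, a slab along the facet has probability at least $\theta/C$, and in it $x^\circ$ is optimal while $y$ has excess below $\theta/2$. Making this exchange in disjoint groups of $j+2$ frames gives $g(\theta)\ge\theta^2/C$.

Assume finally that each coordinate density is positive and continuous on an open interval and vanishes outside it. We may take $\cB$ inside the product of these intervals. Apply (P) with the $j$ middle frames ranging over that whole product. If $A=0$, then for each $j$ the optimal path between the two cuts is almost surely a fixed path. With positive probability all middle frames are marked, so this path is a repetition of the one for $j=0$. Then $x$ is periodic between its first and last cuts, and the problem is frozen. We have proved the following.

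\begin{theorem}\label{th:general}
The problem is nondegenerate if and only if it has a barrier for which the cheapest block path is almost surely unique. In that case \eqref{eq:quad} holds with a finite $A$, and:
\begin{itemize}
\item[(i)] If $A>0$, then for every sufficiently small $\delta>0$ the variables $\eps_n(\delta)$ converge almost surely to a constant $\eps(\delta)$, and
\[
\eps(\delta)=(1+o(1))\,\frac{\delta^2}{2A},\qquad\delta\downarrow0 .
\]
\item[(ii)] If $A=0$, then $\delta^{-2}\liminf_n\eps_n(\delta)\to\infty$ as $\delta\downarrow0$.
\item[(iii)] If each coordinate density is positive and continuous on an open interval and zero outside it, then $A>0$ unless the problem is frozen.
\end{itemize}
\end{theorem}

\textit{Remark.} Once a barrier and uniqueness are given, the proofs use only three properties of $d$, after a possible decrease of $\theta_0$. It is additive over blocks. It lies between $1/C$ and $Cm$ for distinct block paths. It changes by at most $C$ when a path is altered inside one frame. We will use two other distances with these properties.

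\section{Computing the Distances between Survivors}\label{sec:surv}
In this section and the next we assume \emph{independent costs}: the $c_t(e)$ are themselves the coordinates of the data, and they have a common density $p$. We write $\bar P(z)=\int_z^\infty p$.

Such a problem always has a barrier. The density is continuous outside a countable set, so it is bounded away from zero on some open interval $J$. Fix a path $z$ of length $h$ and two numbers in $J$. Give the smaller number as cost to the branches of $z$, and the larger one to all other branches. A path that is optimal for its end states differs from $z$ in at most $2r$ branches. For large $h$ it therefore agrees with $z$ somewhere before and somewhere after the middle time $t_0$, and by optimality everywhere in between. So $t_0$ is forced, and a small box in $J^{|\cE|h}$ is a barrier.

Distinct paths have distinct linear forms as costs, so optima are almost surely unique. We can also force any prescribed branch in the middle frame of three, by choosing $z$ suitably. Criterion (P) with $j=1$ then gives $A>0$.

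Extend the data to all $t\in\mathbb Z$ and start the Viterbi algorithm in the distant past. The \emph{survivor} at the state $\sigma$ and time $t$ is the cheapest path ending there, and its cost is the metric of $\sigma$. Subtracting the metric of a fixed reference state gives the normalized metric vector $\phi_t$.

Once a marked frame has been completed, all survivors pass through its cut. Hence $\phi_t$, and the survivors after that cut, do not depend on the starting time. In the limit we obtain a stationary Markov chain $(\phi_t)$, where $\phi_t$ is a function of $\xi_t,\xi_{t-1},\ldots$. We denote its stationary law by $\pi$. Running the algorithm backward gives in the same way a vector $\psi_t$ of normalized costs of the best continuations. It is a function of $\xi_{t+1},\xi_{t+2},\ldots$, and we denote its law by $\pi'$.

Let $\ell_t(\sigma,\sigma')$ be the number of branches in which the survivors at $\sigma$ and $\sigma'$ differ. Let $\beta_t(\sigma)$ be the state at time $t-1$ on the survivor at $\sigma$. Survivors that share a state coincide before it, so
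\begin{equation}\label{eq:ell}
\ell_t(\sigma,\sigma)=0,\qquad
\ell_t(\sigma,\sigma')=1+\ell_{t-1}\bigl(\beta_t(\sigma),\beta_t(\sigma')\bigr)\quad(\sigma\ne\sigma').
\end{equation}
Following \cite{BHJK}, we resolve these distances according to the metric vector. Define measures on $\mathbb R^{\cS}\times\cS^2$ by
\begin{equation}
w_l(d\phi,\sigma,\sigma')=\Pr\bigl(\phi_t\in d\phi,\ \ell_t(\sigma,\sigma')=l\bigr),\qquad l\ge0 .
\end{equation}
Both $\phi_t$ and $\beta_t$ are functions of $\phi_{t-1}$ and $\xi_t$. We may therefore introduce the kernel
\begin{equation}\label{eq:T}
T(\phi,\omega,\omega';\,d\hat\phi,\sigma,\sigma')
=\mathbf 1\{\sigma\ne\sigma'\}\,
\Pr\bigl(\phi_t\in d\hat\phi,\ \beta_t(\sigma)=\omega,\ \beta_t(\sigma')=\omega'\bigm|\phi_{t-1}=\phi\bigr).
\end{equation}
Since $\xi_t$ is independent of the past, \eqref{eq:ell} becomes the recurrent equation
\begin{equation}\label{eq:rec}
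w_{l+1}=w_lT,\qquad w_0(d\phi,\sigma,\sigma')=\pi(d\phi)\,\mathbf 1\{\sigma=\sigma'\}.
\end{equation}

Whatever the initial metrics are, the kernel $T^l$ counts only pairs of survivors that occupy different states at $l$ consecutive times. No such pair exists if these $l$ steps contain a marked frame. In the total variation norm on finite signed measures, therefore,
\begin{equation}\label{eq:decay}
\|T^l\|\le Ce^{-l/C},
\end{equation}
and $I-T$ is invertible.

As an illustration, take $M\ge2$ states with one branch for each ordered pair of states, and let the variables $e^{c_t(e)}$ be standard exponential. Let $\rho_t$ be the probability vector proportional to $(e^{-\phi_t(\sigma)})_\sigma$. The minimum of independent exponential variables is exponential, and is independent of the index that attains it. So, given the past, the $\beta_t(\sigma)$ are independent with law $\rho_{t-1}$. Moreover, $\rho_t$ is independent of them and of the past, and it is proportional to $(1/Z_\sigma)_\sigma$ for independent standard exponential $Z_\sigma$. Put $q=\E\sum_\sigma\rho_t(\sigma)^2$. Then \eqref{eq:rec} gives
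\begin{equation}\label{eq:exw}
w_l(d\phi,\sigma,\sigma')=q(1-q)^{l-1}\pi(d\phi),\qquad \sigma\ne\sigma',\ l\ge1 .
\end{equation}

\section{Solving the Recurrent Equation}\label{sec:solve}
Let $x$ now be the two-sided path that is optimal in every block. Put
\begin{equation}
v(e)=\phi_{t-1}(e^-)+\psi_t(e^+).
\end{equation}
Up to a common constant, the best path through $e$ at time $t$ costs $v(e)+c_t(e)$, and $x_t$ minimizes this sum.

Let $e'$ be the best branch other than $x_t$ that enters the state $x_t^+$. The \emph{rival} at time $t$ consists of the survivor at the initial state of $e'$, then $e'$, and then the rest of $x$. It differs from $x$ in exactly the
\begin{equation}
L_t=1+\ell_{t-1}\bigl(x_t^-,(e')^-\bigr)
\end{equation}
steps ending at $t$. Let $\Delta_t$ be its excess. If $x_t$ is the only branch entering its end state, we put $\Delta_t=\infty$.

Condition on all data except $\xi_t$, and fix $e\ne e'$ with a common end state. On the event that $x$ uses $e$ and the rival uses $e'$, the density of $\Delta_t$ at $u>0$ is
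\begin{equation}
\int p\bigl(z-v(e)\bigr)\,p\bigl(z+u-v(e')\bigr)\prod_{\tilde e\ne e,e'}
\bar P\bigl(z+u\mathbf 1\{\tilde e^+=e^+\}-v(\tilde e)\bigr)\,dz .
\end{equation}
This is at most $\sup p$. As $u\downarrow0$ it converges, by dominated convergence, to
\begin{equation}\label{eq:tauee}
\tau_{ee'}(\phi_{t-1},\psi_t)=\int p\bigl(z-v(e)\bigr)\,p\bigl(z-v(e')\bigr)\prod_{\tilde e\ne e,e'}\bar P\bigl(z-v(\tilde e)\bigr)\,dz .
\end{equation}
Define the bounded function
\begin{equation}\label{eq:tau}
\tau(\phi,\sigma,\sigma')=\sum_{e,e'}\int\tau_{ee'}(\phi,\psi)\,\pi'(d\psi),
\end{equation}
where the sum is over the ordered pairs $e\ne e'$ that start in $\sigma$ and $\sigma'$, respectively, and end in a common state.

The vector $\psi_t$ is independent of $\phi_{t-1}$ and $\ell_{t-1}$. By \eqref{eq:rec} and \eqref{eq:decay}, the density of $\Delta_t$ on the event $\{L_t=l\}$ is therefore at most $Ce^{-l/C}$, and its limit at $0+$ is
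\begin{equation}\label{eq:fl}
f_l=w_0T^{l-1}\tau .
\end{equation}
Consequently, $U_t=(\theta L_t-\Delta_t)^+\mathbf 1\{\Delta_t<\eta\}$ satisfies
\begin{equation}\label{eq:U}
\E U_t=\frac{\theta^2}2\sum_{l\ge1}l^2f_l+o(\theta^2).
\end{equation}

We now compare $\E U_t$ with $g(\theta)$. Three distinct vectors of zeros and ones are never collinear. So for three distinct block paths, the two cost differences have a bounded joint density. For each fixed $m$, it follows that
\begin{equation}\label{eq:simple}
\Pr(\text{two block paths other than $x$ have excess at most }u\mid m)=O(u^2).
\end{equation}

A path that avoids $e^*$ at a cut has excess at least $\eta$. Hence a rival with $\Delta_t<\eta$ differs from $x$ only inside the block containing $t$, and $U_t$ is a function of the data of that block. Let $V$ be the sum of the $U_t$ over one block. By stationarity and the law of large numbers, $\E U_t=\E V/\E m$.

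Suppose that $\theta m<\eta$, and that at most one block path other than $x$ has excess at most $\theta m$. If there is none, then $G(\theta)=V=0$. If there is one, say $y$, then the times at which it differs from $x$ form a single interval, since otherwise undoing one interval would give a second such path. Let $t$ be the last of these times. The rival at $t$ has excess at most $D(y)$, so it equals $y$. Rivals at different times are different paths. Thus again $G(\theta)=V$.

In the remaining cases both $G(\theta)$ and $V$ are at most $\theta m^2$. Given $m$, these cases have probability at most $Cm^2\theta$ by \eqref{eq:gap}, and probability $O(\theta^2)$ for fixed $m$ by \eqref{eq:simple}. Dominated convergence gives $\E|G(\theta)-V|=o(\theta^2)$, that is,
\begin{equation}\label{eq:ident}
g(\theta)=\E U_t+o(\theta^2).
\end{equation}
Combining \eqref{eq:quad}, \eqref{eq:fl}, \eqref{eq:U}, and \eqref{eq:ident} with the identity $\sum_{l\ge1}l^2T^{l-1}=(I+T)(I-T)^{-3}$, we arrive at
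\begin{equation}\label{eq:final}
A=\sum_{l\ge1}l^2f_l=w_0\,(I+T)(I-T)^{-3}\,\tau .
\end{equation}

The numbers $f_l$ are the ones introduced in \cite{ABL}. To see this, let $D_l$ be the least excess of a path that differs from $x$ in exactly the $l$ steps ending at $t$. The event $\{D_l\le u\}$ contains $\{\Delta_t\le u,\,L_t=l\}$. For $u<\eta$, their difference requires two paths other than $x$ of excess at most $u$ in the block containing $t$. This has probability $o(u)$ by \eqref{eq:gap} and \eqref{eq:simple}. Hence $\Pr(D_l\le u)/u\to f_l$.

The same computation describes the near-optimal paths themselves. A \emph{detour} of $y$ is a maximal interval of times at which $y$ differs from $x$. Let $n_l(y)$ be the number of detours of length $l$. Fix $l$ and $|\kappa|\le1/2$. The distance $d+\kappa n_l$ has the properties listed in the Remark, and the proof of \eqref{eq:ident} applies to it with $L_t+\kappa\mathbf 1\{L_t=l\}$ in place of $L_t$. Its gain per step is therefore
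\begin{equation}
g_\kappa(\theta)=\tfrac12A\theta^2+\bigl(\kappa l+\tfrac12\kappa^2\bigr)f_l\,\theta^2+o(\theta^2).
\end{equation}
Let $y$ attain the minimum in \eqref{eq:eps}, and put $\theta=\delta/A$. Since $d(x,y)\ge\delta n$, we have almost surely
\begin{equation}
\limsup_{n\to\infty}\frac{\kappa\theta\,n_l(y)}n\le g_\kappa(\theta)-\theta\delta+\eps(\delta)
=\bigl(\kappa l+\tfrac12\kappa^2\bigr)f_l\,\theta^2+o(\theta^2).
\end{equation}
Taking small $\kappa$ of both signs shows that the upper and lower limits of $n_l(y)/n$ both equal $lf_l\theta+o(\theta)$. Also $\limsup_n d(x,y)/n\le(\eps(\delta)+g(\theta))/\theta=\delta+o(\delta)$. So the number of detours longer than $L$ is at most $(\delta+o(\delta))n/L$, and long detours are negligible. This completes the proof of our second result.

\begin{theorem}\label{th:closed}
For independent costs on any trellis as in Section~\ref{sec:form}, the densities $f_l$ exist, are given by \eqref{eq:fl}, and decay exponentially. The constant $A$ in \eqref{eq:final} satisfies $0<A<\infty$, and $\eps(\delta)\sim\delta^2/(2A)$. As first $n\to\infty$ and then $\delta\downarrow0$, the proportion of detours of length $l$ in a path attaining $\eps_n(\delta)$ tends to $lf_l/\sum_jjf_j$, where the inner limit may be taken as an upper or a lower limit.
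\end{theorem}

The constant is thus obtained in three steps:
\begin{itemize}
\item Find the stationary laws $\pi$ and $\pi'$ of the forward and backward normalized metrics.
\item Form the kernel $T$ in \eqref{eq:T} and the tie density $\tau$ in \eqref{eq:tau}.
\item Evaluate \eqref{eq:final}. Truncating the series leaves an exponentially small error.
\end{itemize}

In the running example, let $\rho'_t$ be the backward analogue of $\rho_t$; it has the same law. Adding a constant to $v$ does not change \eqref{eq:tauee}, so we may take $e^{-v(e)}=\rho_{t-1}(e^-)\rho'_t(e^+)$. These numbers sum to one, and \eqref{eq:tauee} equals $e^{-v(e)-v(e')}$. The sum over all pairs with a common end state has mean $(1-q)q$. With \eqref{eq:exw} we get $f_1=0$ and $f_l=q^2(1-q)^{l-1}$ for $l\ge2$, whence
\begin{equation}
A=\frac2q-1-q^2 .
\end{equation}
For $M=2$, each coordinate of $\rho_t$ is uniform on $(0,1)$. Then $q=2/3$, $A=14/9$, and $\eps(\delta)\sim\frac9{28}\delta^2$.

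\section{Some Examples}\label{sec:ex}

\begin{example}
In the NK model of \cite{ABL}, one minimizes $\sum_{i=1}^{N-K}W_i(s_i,\ldots,s_{i+K})$ over binary sequences $s$, where all values of the functions $W_i$ are independent standard exponential variables. The distance counts the differing $(K+1)$-tuples. This is a problem with independent costs, in which the states are the $K$-tuples, the branches are the $(K+1)$-tuples, and $r=K$. Here
\begin{equation}
\tau_{ee'}=\int_{\max(v(e),v(e'))}^\infty\exp\Bigl(-\sum_{\tilde e\in\cE}\bigl(z-v(\tilde e)\bigr)^+\Bigr)\,dz .
\end{equation}
For every $K\ge1$, Theorem~\ref{th:closed} establishes the summability assumed in \cite{ABL}, the relation $\eps(\delta)\sim\delta^2/(2A)$, and the predicted law of the detours. The same holds for every finite alphabet with at least two letters, and for every cost density allowed in Section~\ref{sec:form}.
\end{example}

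\begin{example}
In the problem analyzed in \cite{ABL}, each chosen item earns $1$, and choosing two neighboring items costs $\xi_t$. The distance counts the items on which two solutions disagree; it has the properties listed in the Remark. Up to a term for the first item, this is the trellis with states $0$ and $1$ and costs $c_t(e)=\xi_te^-e^+-e^+$. Let the $\xi_t$ be exponential with parameter $\lambda$, and put $\varrho=e^{-\lambda}$. Three consecutive data below $1/3$ form a barrier, since they force both inner items to be chosen.

The metric difference $X_t=\phi_t(0)-\phi_t(1)$ lies in $(0,1)$ and obeys $X_t=1-\min(X_{t-1},\xi_t)$. Its stationary tail is
\[
\bar F(z)=\frac{1-\varrho e^{\lambda z}}{1-\varrho}.
\]
Let $X=X_{t-1}$ and $X'=1+\psi_t(0)-\psi_t(1)$. These have the same law, and $X$, $X'$, and $\xi_t$ are independent. As in \cite{ABL}, the best paths through the branches $11$, $10$, and $01$ beat the best path through $00$ by $X+X'-\xi_t$, $X$, and $X'$, respectively.

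A path through $00$ thus has excess at least $\max(X,X')$, and this is at most $u$ with probability $O(u^2)$. A block path that avoids $00$ is determined by the times at which it uses $11$. The linear parts of the costs of such paths are therefore distinct vectors of zeros and ones. This gives uniqueness and \eqref{eq:simple}, so \eqref{eq:ident} holds with distances counted in items.

The survivor at $0$ always comes from $1$, and the survivor at $1$ comes from $1$ exactly when $\xi_t<X_{t-1}$. Let $w_j(z)$ be the density of $X_t$ on the event that the two survivors differ in $j$ items. The recurrent equation reads
\[
w_1(z)=\lambda e^{-\lambda(1-z)}\bar F(1-z),\qquad w_{j+1}(z)=e^{-\lambda(1-z)}w_j(1-z),
\]
and its solution is
\[
w_1(z)=\frac{\lambda\varrho(e^{\lambda z}-1)}{1-\varrho},\qquad
w_2(z)=\frac{\lambda\varrho(1-\varrho e^{\lambda z})}{1-\varrho},\qquad
w_{j+2}=\varrho\,w_j .
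\]

If $x_t$ ends in $0$, the rival uses $00$, and these cases contribute $O(\theta^3)$ to $\E U_t$. The branch $x_t$ ends in $1$ when $X'>\min(X,\xi_t)$, and then $\Delta_t=|X-\xi_t|$. Given $X=z$, the density of $\Delta_t$ on this event is bounded, and it tends to $2\lambda e^{-\lambda z}\bar F(z)$ at $0+$. Hence
\begin{equation}
A=\int_0^12\lambda e^{-\lambda z}\bar F(z)\sum_{j\ge1}j^2w_j(z)\,dz
=\frac{2\lambda\varrho\,[\lambda(1+\varrho)+2(1-\varrho)]}{(1-\varrho)^3}.
\end{equation}
For exponential data this turns the order estimate of \cite{ABL} into an asymptotic formula. For instance, $A\approx7.67$ when $\lambda=1$.
\end{example}

\begin{example}
Consider Viterbi decoding on the Gaussian channel for a noncatastrophic binary feedforward encoder in controller canonical form, with the all-zero sequence transmitted. Then $\xi_t$ is the Gaussian vector of log-likelihood ratios, $a=0$, and $b(e)$ is the code tuple of $e$. The branch costs are now dependent.

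Fix a path $z$, and set the data to $+1$ or $-1$ where its code symbols are $0$ or $1$, respectively. Up to a constant, the cost of a path is then the Hamming distance between its code sequence and that of $z$. Every cycle other than the zero loop has positive weight. So, by linearity, a path that is optimal for its end states differs from $z$ in a bounded number of branches. As in Section~\ref{sec:surv}, the middle branch of a long $z$ is forced.

This gives a barrier. Since $z$ is arbitrary, it also shows that the problem is not frozen. Distinct block paths have distinct code sequences, so the optimum is unique. By Theorem~\ref{th:general}, the exponent is $2$ at every signal-to-noise ratio.
\end{example}

\begin{example}
The boundedness of the densities cannot simply be omitted. Take the NK model with $\Pr(W\le u)=u^\zeta$ on $(0,1)$, where $\mu=2\zeta(K+1)<1$. In a window of large fixed length $h$, consider two paths $z$ and $z'$ that differ in one central symbol, and hence in $K+1$ branches. Let $u\le1/(4h)$. With probability at least $u^\mu/C$, these $2(K+1)$ branches cost at most $u$, the common branches cost at most $1/(4h)$, and all other branches cost at least $1/2$.

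On this event $x$ pays at most $2r+1$ inside the window, so it uses only a bounded number of the expensive branches. It therefore meets $z$ on both sides of the center, and follows $z$ or $z'$ in between. Switching to the other one changes $K+1$ branches at an excess of at most $(K+1)u$. Doing this in disjoint windows, with $u^\mu$ a suitable multiple of $\delta$, gives
\begin{equation}
\limsup_{n\to\infty}\eps_n(\delta)\le C\delta^{1+1/\mu}=o(\delta^2).
\end{equation}
\end{example}

\section{Conclusion}
The scaling exponent $2$ conjectured in \cite{ABL} holds, with a sharp constant, for the NK model. With positive continuous densities, it holds for every trellis problem of Section~\ref{sec:form} that is neither degenerate nor frozen. For independent costs, the constant and the law of the detours are determined by one recurrent equation for pairs of survivors on the chain of normalized metrics.

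Our results concern a fixed finite trellis and small $\delta$. For the NK model with exponential costs, \eqref{eq:final} involves stationary laws for which we have no elementary expression, and the growth of $A$ with $K$ remains to be determined.

\end{document}
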